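\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\ACO}{\mathrm{ACO}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}

\title{Optimal design sensitivity for nested instrumental variables under partly biased randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a pair-of-pairs nested instrumental variable (IV) design, encouragement is randomized within each pair, but hidden bias may affect which pair receives the stronger IV. Chen, Li, Harhay and Zhang (2025) proposed tests for the sample average treatment effects among switchers and always-compliers that allow for this bias. The design sensitivity of their tests falls to one as the IVs weaken. We show that this loss can be avoided. Within-pair randomization and the exclusion restriction yield explicit tests whose design sensitivity does not change when noncompliers are added to the population. For arbitrary complier outcome distributions, and under an overlap condition, these tests are optimal in the weak-IV limit. We also give a necessary and sufficient condition for detecting the always-complier effect with no bound at all on the bias. Finally, we construct a single test that attains the largest possible design sensitivity in every population with finite second moments, at every IV strength. With normal outcomes, an effect of one standard deviation, and compliance rates of 2\% and 8\%, the design sensitivity for switchers rises from 1.08 to 2.01, and no test can exceed 2.06. For always-compliers it rises from 1.04 to the optimal value, 3.53.
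\end{abstract}

\section{Introduction}

\subsection{Hidden bias and weak instruments}

An instrumental variable (IV) identifies the effect of a treatment among compliers, provided that the IV is as good as randomly assigned \citep{air}. A sensitivity analysis examines this proviso by letting the odds of assignment depart from one by a factor $\Gamma$. Its large-sample performance is measured by the \emph{design sensitivity}, the value of $\Gamma$ up to which a real effect is detected with probability tending to one \citep{ros04}. \citet{sr08} showed that a study with a weak and possibly biased IV is sensitive to very small biases, however large the sample.

\subsection{Partly biased randomization: noncompliers cancel}

\citet{wang} call a weak IV $\{0_a,1_a\}$ and a strong IV $\{0_b,1_b\}$ \emph{nested} if everyone who complies with the first complies with the second. The compliers then divide into always-compliers (ACO) and switchers (SW). \citet{chen} developed design-based inference for the sample average treatment effect (SATE) in each subgroup. Their strata consist of two pairs, one for each IV. In their \emph{partly biased randomization scheme}, encouragement is randomized within a pair, while the allocation of IVs to pairs may be biased. Their Theorems 4 and 5 follow \citet{fog20} and test the two effects by averaging
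\begin{equation}\label{eq:old}
\hat\tau_i-\gamma|\hat\tau_i|,\qquad \gamma=\frac{\Gamma-1}{\Gamma+1},
\end{equation}
where $\hat\tau_i$ is a contrast of the adjusted responses $Y_{ik}$ in stratum $i$.

The allowance $|\hat\tau_i|$ includes the variation among noncompliers, so these tests also lose all robustness when the IVs are weak. Under partial bias, however, noncompliers cannot bias the contrast. A noncomplier has the same treatment and response whether encouraged or not, and a fair coin decides the sign with which that response is counted. Our simplest test for switchers therefore replaces \eqref{eq:old} by
\begin{equation}\label{eq:new}
\hat\tau_i-\gamma\sum_{k=1}^4(2Z_{ik}-1)(2D_{ik}-1)\,|Y_{ik}-t|.
\end{equation}
Here $Z_{ik}$ indicates encouragement, $D_{ik}$ is the treatment received, and $t$ is a constant. Noncompliers contribute zero to the expectation of the new allowance.

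\subsection{Optimal sensitivity analysis for nested IVs}

We obtain three main results. First, we give explicit tests whose design sensitivity is unaffected by noncompliers, and we prove that they are optimal in the weak-IV limit (Theorem~\ref{thm:weak}). In a benchmark model we find closed forms, together with upper bounds at fixed compliance rates (Theorem~\ref{thm:bench}). Second, we determine exactly when a positive always-complier effect can be detected under arbitrary selection between the two IVs (Theorem~\ref{thm:inf}). Third, we construct one test that is consistent whenever any valid test is (Theorem~\ref{thm:opt}). The tests based on \eqref{eq:old} are strictly suboptimal for a broad class of populations, even when the IVs are strong (Proposition~\ref{prop:strict}).

Several ingredients come from earlier work. The cancellation of noncompliers is a design-based form of the identification of complier outcome distributions by \citet{ir97} and \citet{abadie}. Threshold rules for worst-case reweighting appear in \citet{dg23}, and worst-case selection of a subgroup in \citet{lee}. \citet{hrs} used a planning sample to raise design sensitivity, and \citet{jls} estimated dual variables on one part of a sample and averaged them on the other. Related sensitivity analyses treat biased encouragement within pairs \citep{fog21}, generalization from a trial \citep{nie,asiaee}, and confounded treatment uptake in the presence of an IV \citep{omtt}. Those papers do not consider nested principal strata or partly biased randomization.

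Section~\ref{sec:notation} fixes notation. Section~\ref{sec:tests} constructs the tests and Section~\ref{sec:ds} studies their design sensitivity. Section~\ref{sec:num} gives numerical values, and Section~\ref{sec:disc} concludes. Proofs are in the Supplemental Material.

\section{Notation and causal estimands}\label{sec:notation}

\subsection{Design; potential outcomes; hypotheses}

There are $I$ strata, each with four units $k=1,\dots,4$ arranged in two pairs. Let $A_i=1$ if the first pair of stratum $i$ receives IV $a$ and the second receives IV $b$, and let $A_i=0$ for the reverse allocation. In the pair that receives $g\in\{a,b\}$, a fair coin assigns one unit to $1_g$ and the other to $0_g$. The coins and the $A_i$ are all independent. The scheme $\M_\Gamma$ requires
\[
\frac1{1+\Gamma}\le\pi_i=\Pr(A_i=1)\le\frac\Gamma{1+\Gamma},
\]
and $\M_\infty$ allows every $\pi_i\in[0,1]$.

We keep the identification assumptions of \citet{chen}: no interference, the exclusion restriction, no defiers under either IV, and nestedness. Each unit thus has two potential outcomes $r_0,r_1$, indexed by the treatment received. They lie in a known closed set $\mathcal R$, which may be the whole real line. A $g$-complier is treated under $1_g$ and untreated under $0_g$. Every other unit takes the same treatment at both levels of IV $g$. The always-compliers are the $a$-compliers, and the switchers are the remaining $b$-compliers. We call the other units \emph{noncompliers}. They include the always-never-takers (ANT) and always-always-takers (AAT), whose treatment is the same at all four levels.

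Fix a subgroup $S\in\{\SW,\ACO\}$ and a hypothesized effect $\tau_0>\inf\{r_1-r_0:r_0,r_1\in\mathcal R\}$. Write $u=r_1-\tau_0$ and $v=r_0$. We test
\[
H_0:\ \sum_{i=1}^I\theta_i\le0,\qquad
\theta_i=\frac14\sum_{k=1}^4\ind\{ik\in S\}(u_{ik}-v_{ik}).
\]
If $S$ is nonempty, $H_0$ says that its SATE is at most $\tau_0$. Inverting the tests gives confidence sets.

A unit with treatment $D$ and outcome $R$ has adjusted response $Y=R-\tau_0D$ and \emph{state} $(D,Y)$, which is either $(1,u)$ or $(0,v)$. The \emph{record} $O_i\in\mathbb R^8$ of a stratum lists the states $(D_z,Y_z)$ of the units assigned to $z=1_a,0_a,1_b,0_b$. We use the $\ell_1$ norm on records. A test is a possibly randomized function of the records.

\begin{condition}\label{cond}
Let $L_i$ be one plus the largest absolute adjusted response that any unit in stratum $i$ would show at any IV level. Then $I^{-2}\sum_iL_i^4\to0$.
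\end{condition}

This is one of the regularity conditions of \citet{chen}, and it is the only one we need. Fix $0<\alpha<1/2$. A test is \emph{valid under $\M_\Gamma$} if its rejection probability has limit superior at most $\alpha$ along every sequence of finite populations that satisfies $H_0$, $\M_\Gamma$ and Condition~\ref{cond}.

\subsection{Design sensitivity}

Power is evaluated in the \emph{favorable situation}: the strata are independent and identically distributed (i.i.d.), the potential outcomes are square integrable, and $\pi_i=1/2$. Let $P$ be the resulting distribution of a record. A test is \emph{consistent} if its power tends to one. The design sensitivity of a family of tests is the supremum of the finite $\Gamma$ at which it is consistent, or $1$ if there are none. We write $\mu(f)=\int f\,d\mu$, $w^+=\max(w,0)$ and $w^-=\max(-w,0)$.

\begin{definition}[Explanation]
A distribution $\Lambda$ of strata, including the value of $\pi$, \emph{explains $P$ at $\Gamma$} if it obeys $\M_\Gamma$ and the identification assumptions, has square-integrable outcomes, generates records with distribution $P$, and has $\Lambda(\theta)\le0$. Let $\Gamma^*_S$ be the infimum of the finite $\Gamma\ge1$ at which $P$ is explained, with $\inf\emptyset=\infty$.
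\end{definition}

\section{Design-based inference under partly biased randomization}\label{sec:tests}

\subsection{Tests based on scores}

\begin{definition}[Score]
A measurable function $\psi$ of the record, of at most linear growth, is a \emph{score} with multiplier $c\ge0$ if $\E\psi(O)\le c\,\theta$ for every possible stratum and every $\pi$ allowed by $\M_\Gamma$.
\end{definition}

\begin{theorem}[Validity]\label{thm:valid}
Fix $\Gamma\in[1,\infty]$ and constants $C,\delta>0$. Draw a simple random pilot sample of $m\le C\sqrt I$ strata, where $m=0$ is allowed. Use its records in any way to choose a score $\hat\psi$ with multiplier at most $C$ and $|\hat\psi(o)|\le C(1+\|o\|)$. Let $\bar X$ and $\hat\sigma$ be the sample mean and standard deviation of $\hat\psi(O_i)$ over the other $n=I-m$ strata. The test that rejects when
\[
\sqrt n\,\bar X\ge z_{1-\alpha}\max(\hat\sigma,\delta)
\]
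is valid under $\M_\Gamma$.
\end{theorem}

The floor $\delta$ can be as small as desired; it replaces a nondegeneracy condition. By the law of large numbers, the test based on a fixed score is consistent if $P(\psi)>0$ and has vanishing power if $P(\psi)<0$.

\subsection{Scores in which noncompliers cancel}

For a function $f$ of the state, define
\[
\Delta_gf=(2D_{1_g}-1)f(D_{1_g},Y_{1_g})-(2D_{0_g}-1)f(D_{0_g},Y_{0_g}),
\qquad f[k]=f(1,u_k)+f(0,v_k).
\]

\begin{lemma}[Cancellation]\label{lem:cancel}
$\E(\Delta_gf\mid A)=\frac12\sum_kf[k]$, where the sum is over the $g$-compliers in the pair that receives $g$.
\end{lemma}

\begin{proof}
Each unit in that pair is assigned to $1_g$ or $0_g$ with probability $1/2$. If its state is the same at both levels, its two terms cancel. A complier contributes $\{f(1,u_k)+f(0,v_k)\}/2$.
\end{proof}

Put $x_t(d,y)=(2d-1)(y-t)$, so that $x_t[k]=u_k-v_k$ for every $t$. The contrast in \eqref{eq:old} is $\hat\tau=\Delta_bx_0-\Delta_ax_0$ for switchers and $\hat\tau=\Delta_ax_0$ for always-compliers. For finite $\Gamma$, put
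\[
\phi(w)=w^+/\Gamma-\Gamma w^-,\qquad \beta_{s,t}=x_s+\phi(x_t).
\]

\begin{proposition}[Explicit scores]\label{prop:scores}
Let $s,t\in\mathbb R$, and let $f,q$ be measurable functions of the state of at most linear growth. Take $\Gamma<\infty$ except in (c).
\begin{itemize}
\item[(a)] If $f\le\beta_{s,t}$, then $\Delta_bf+\Delta_a\phi(-f)$ is a score for switchers.
\item[(b)] If $f\le0$, then $\Delta_bf+\Delta_a\{x_0+\phi(x_t-f)\}$ is a score for always-compliers.
\item[(c)] $\Delta_ax_0-\Delta_bx_t^-$ is a score for always-compliers under $\M_\infty$.
\item[(d)] If $q\ge0$, then $\hat\tau-\gamma B_q$ is a score, where
\[
B_q=\begin{cases}
|\Delta_b(x_0+q)-\Delta_a(x_0+q)|+\Delta_aq+\Delta_bq,&S=\SW,\\
|\Delta_a(x_0+q)|+\Delta_aq,&S=\ACO.
\end{cases}
\]
\end{itemize}
\end{proposition}

Part (a) with $f=\beta_{t,t}$ is a positive multiple of \eqref{eq:new}. Part (d) with $q=0$ is \eqref{eq:old}, whose design sensitivity is therefore $\E\hat\tau^+/\E\hat\tau^-$ when $\E\hat\tau>0$. The tuning parameters may be fixed in advance or chosen from a finite list with the pilot sample.

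\section{Design sensitivity for ACO-SATE and SW-SATE}\label{sec:ds}

\subsection{A test that is optimal in every population}

Let $\Psi_\Gamma$ be the set of $1$-Lipschitz scores that have multiplier at most one and satisfy $|\psi(o)|\le1+\|o\|$. The \emph{adaptive test} is the test of Theorem~\ref{thm:valid} with $m=\lceil\sqrt I\rceil$ and with $\hat\psi\in\Psi_\Gamma$ chosen to maximize the pilot mean to within $1/m$.

\begin{theorem}[Optimal design sensitivity]\label{thm:opt}
Let $1\le\Gamma<\infty$. The adaptive test is valid under $\M_\Gamma$. Suppose that the records are i.i.d.\ from any $P$ with finite second moments.
\begin{itemize}
\item[(a)] If $P$ is not explained at $\Gamma$, the adaptive test is consistent.
\item[(b)] If $P$ is explained at $\Gamma$, no test that is valid under $\M_\Gamma$ is consistent.
\end{itemize}
Hence the adaptive test has design sensitivity $\Gamma_S^*$, the largest possible.
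\end{theorem}

For binary outcomes, choosing $\hat\psi$ is a finite linear program in the $4^4=256$ values of the score and its multiplier.

\begin{remark}[Retaining every rejection of the earlier tests]\label{rem:dom}
One can also use the power enhancement device of \citet{fly}: reject if the test of \citet{chen} rejects or if the adaptive mean satisfies $\bar X\ge I^{-1/4}$. The second event has vanishing probability under $H_0$, and probability tending to one in case (a); see Sections A.2 and A.4. The combined test thus has the same asymptotic level as theirs, rejects whenever theirs does, and has design sensitivity $\Gamma^*_S$.
\end{remark}

Let $(U,V)$ denote $(u,v)$ for a unit chosen at random from a stratum.

\begin{proposition}[Strict improvement at any strength]\label{prop:strict}
Suppose that the units are i.i.d., $\E\hat\tau>0$, $V$ is unbounded above, and
\[
\limsup_{r\to\infty}\frac{\E[\ind\{\text{untreated under }1_a\}(V-r)^+]}{\E(V-r)^+}>0 .
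\]
Then, for some $r$, score (d) with $q(d,y)=(1-d)(y-r)^+$ has strictly larger design sensitivity than \eqref{eq:old}. This holds for both subgroups.
\end{proposition}

\subsection{Weak instruments}

Define measures $\nu_a,\nu_b$ on states by
\[
\nu_g(f)=\E\big[\ind\{g\text{-complier}\}\{f(1,U)+f(0,V)\}\big].
\]
Lemma~\ref{lem:cancel} gives $\nu_g(f)=P(\Delta_gf)$, and nestedness gives $\nu_a\le\nu_b$. With $\wedge$ denoting the minimum of two measures, set
\begin{align*}
\Phi_\SW(\Gamma)&=\sup_{s,t}\Big\{(\nu_b-\Gamma\nu_a)^+(\beta_{s,t}^+)-(\nu_b-\nu_a/\Gamma)(\beta_{s,t}^-)\Big\},\\
\Phi_\ACO(\Gamma)&=\sup_t\Big\{\nu_a(x_0)+\nu_a(x_t^+)/\Gamma-(\Gamma\nu_a\wedge\nu_b)(x_t^-)\Big\}.
\end{align*}
Adding noncompliers to the population multiplies $\nu_a$ and $\nu_b$ by a common positive constant. It does not change the sign of $\Phi_S$.

To describe weak IVs, let the units be i.i.d.\ from $\epsilon Q+(1-\epsilon)N$. Here $Q$ is a fixed distribution of $b$-compliers and $N$ is a fixed distribution of noncompliers, both square integrable. In this model we compute $\nu_g$ and $\Phi_S$ from $Q$. Let $\sigma_0$ be the part of the state distribution under $Q$ and IV $a$ that is due to switchers. Let $N_0$ be the part of the state distribution under $N$ that is due to ANT and AAT units. We say that \emph{overlap} holds if, for some finite $C$,
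\begin{equation}\label{eq:overlap}
\sigma_0+\nu_b|_{d=0}\le CN_0 .
\end{equation}
With one-sided noncompliance, this says that the control outcomes of the compliers have a bounded density relative to those of the never-takers.

\begin{theorem}[Weak instruments]\label{thm:weak}
Let $1<\Gamma<\infty$ and $S\in\{\SW,\ACO\}$.
\begin{itemize}
\item[(a)] In any favorable situation with $\Phi_S(\Gamma)>0$, a score from Proposition~\ref{prop:scores}(a) or (b) gives a consistent test. This holds whatever the proportion and the outcomes of the noncompliers.
\item[(b)] In the weak-IV model with overlap, if $\Phi_S(\Gamma)<0$, then $P$ is explained at $\Gamma$ for all sufficiently small $\epsilon$. No valid test is then consistent.
\item[(c)] In the weak-IV model, if the adjusted response under IV $a$ is not constant under $N$, the design sensitivity of \eqref{eq:old} is $1+O(\epsilon)$.
\end{itemize}
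\end{theorem}

\subsection{Closed forms in a benchmark model}

In the \emph{benchmark model} the units are i.i.d. They are always-compliers, switchers or ANT with probabilities $\iota_a$, $\iota_b-\iota_a$ and $1-\iota_b$, where $0<\iota_a<\iota_b$. Switchers are untreated under IV $a$, and $(U,V)$ is independent of the type. Define
\[
\xi_-=\min_t\E\{(t-U)^++(V-t)^+\},\qquad \xi_+=\xi_-+\E(U-V),\qquad G=\frac{\xi_+}{\xi_-},\qquad \rho=\frac{\iota_a}{\iota_b}.
\]
Assume that $\xi_+>\xi_->0$, and let
\[
\Gamma_\SW(\rho)=\frac{G+\rho}{1+\rho G},\qquad
\Gamma_\ACO(\rho)=\frac{G}{\min\{1,\,(1+1/\rho-G)^+\}}\in(1,\infty].
\]

\begin{theorem}[Closed forms]\label{thm:bench}
In the benchmark model, let $\bar\iota=G/\{2(1+G)^2\}$.
\begin{itemize}
\item[(a)] At every strength, explicit scores achieve design sensitivity at least $\Gamma_S(\rho)$; for switchers, \eqref{eq:new} suffices. Moreover, $\Gamma_S^*\to\Gamma_S(\rho)$ as $\iota_b\to0$ with $\rho$ fixed.
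\item[(b)] If $\iota_b\le\bar\iota$, then
\[
\Gamma_\SW(\rho)\le\Gamma^*_\SW\le\Gamma_\SW(\rho'),\qquad \rho'=\frac{\iota_a(1-\iota_b)}{\iota_b(1-\iota_a)} .
\]
\item[(c)] If $\iota_a\le\bar\iota$ and $G\iota_a\le\iota_b(1-2\iota_a)$, then $\Gamma^*_\ACO=G$.
\end{itemize}
\end{theorem}

For weak IVs, then, robustness is governed by the ratio of the two compliance rates and not by their size. As $\rho\to1$, the switcher effect becomes sensitive to small biases, because selection can make always-compliers look like switchers. The always-complier effect becomes more robust.

\subsection{Inference with no bound on the bias}

Always-compliers who received the stronger IV belong to the $b$-compliers. Their total effect is therefore no smaller than the total of the negative effects among those compliers. Score (c) uses this bound, and the bound cannot be improved.

\begin{theorem}[Arbitrary selection]\label{thm:inf}
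Suppose that the units are i.i.d. A consistent test for always-compliers that is valid under $\M_\infty$ exists if and only if
\[
\nu_a(x_0)>\min_t\nu_b(x_t^-).
\]
In that case score (c) with a minimizing $t$ gives such a test. In the benchmark model the condition is $G>1+1/\rho$.
\end{theorem}

\section{Numerical illustration}\label{sec:num}

Table~\ref{tab} evaluates the formulas in the benchmark model with $U\sim\mathcal N(1,1)$ and $V\sim\mathcal N(0,1)$. Here $G=3.528$ and $\bar\iota=0.086$. To evaluate \eqref{eq:old}, note that $\hat\tau$ is distributed as $C_b-C_a+\mathcal N(0,4)$ for switchers and as $C_a+\mathcal N(0,2)$ for always-compliers, with independent $C_g\sim\mathrm{Bernoulli}(\iota_g)$.

\begin{table}[ht]
\centering
\caption{Design sensitivity of \eqref{eq:old} and the closed forms of Theorem~\ref{thm:bench}. The column ``Bound'' gives an upper bound on $\Gamma^*_S$ where Theorem~\ref{thm:bench}(b) or (c) applies.}\label{tab}
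\begin{tabular}{cccccccc}
\toprule
&&\multicolumn{3}{c}{Switchers}&\multicolumn{3}{c}{Always-compliers}\\
\cmidrule(lr){3-5}\cmidrule(lr){6-8}
$\iota_a$&$\iota_b$&\eqref{eq:old}&$\Gamma_\SW$&Bound&\eqref{eq:old}&$\Gamma_\ACO$&Bound\\
\midrule
0.02&0.08&1.08&2.01&2.06&1.04&3.53&3.53\\
0.04&0.08&1.05&1.46&1.49&1.07&$\infty$&--\\
0.08&0.40&1.47&2.19&--&1.15&3.53&3.53\\
0.14&0.44&1.43&1.81&--&1.27&5.74&--\\
0.52&0.79&1.38&1.26&--&2.39&$\infty$&--\\
\bottomrule
\end{tabular}
\end{table}

The last row uses the compliance rates of the cancer screening trial analyzed by \citet{chen}. At these rates the always-complier effect can be detected under arbitrary selection. For switchers the simple score \eqref{eq:new} is worse than \eqref{eq:old} in this row. By Proposition~\ref{prop:strict} and Theorem~\ref{thm:opt}, score (d) and the adaptive test are strictly better than \eqref{eq:old} in every row.

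\section{Summary and discussion}\label{sec:disc}

When only the choice between two randomized IVs is biased, weak instruments need not be sensitive to small biases. The best attainable design sensitivity is $\Gamma^*_S$, one test attains it, and simple tests attain it in the weak-IV limit.

The gains come from the exclusion restriction, monotonicity and nestedness. \citet{chen} need these assumptions only to interpret their effect ratios as subgroup effects, whereas we also use them for validity. Our optimality concerns design sensitivity among tests based on the records. It does not cover tests that use covariates, and it says nothing about efficiency: noncompliers still add variance, so weak IVs still require large samples. For continuous outcomes the adaptive test involves an infinite-dimensional optimization, and the explicit scores are the practical choice. Finally, we have not found a closed form for $\Gamma^*_S$ at all compliance rates.

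\section*{Supplemental Material A: Proofs}

\subsection*{A.1 Lemmas}

\begin{lemma}\label{lem:imp}
Let $\Gamma\in[1,\infty]$. If $P$ is explained at $\Gamma$, then no test that is valid under $\M_\Gamma$ is consistent against $P$.
\end{lemma}

\begin{proof}
Draw strata independently from an explanation $\Lambda$, so that the records are i.i.d.\ from $P$. Almost surely,
\[
I^{-2}\sum_{i\le I}L_i^4\le\Big(I^{-1}\max_{i\le I}L_i^2\Big)\Big(I^{-1}\sum_{i\le I}L_i^2\Big)\to0 .
\]
Apply validity to the sequence that uses the first $I$ strata when they satisfy $H_0$, and a population of identical ANT units otherwise. It follows that, almost surely, the rejection probability given the strata is at most $\alpha+(1-\alpha)\ind\{\sum_{i\le I}\theta_i>0\}+o(1)$. Since $\Lambda(\theta)\le0$, the central limit theorem gives $\limsup\Pr(\sum_{i\le I}\theta_i>0)\le1/2$. By bounded convergence, the power has limit superior at most $(1+\alpha)/2$.
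\end{proof}

\begin{lemma}\label{lem:build}
Let $M_0,M_1$ be square-integrable distributions of the four units, with $M_0/\Gamma\le M_1\le\Gamma M_0$ and $(M_0+M_1)(\theta)\le0$. Suppose that, for each $A\in\{0,1\}$, drawing the units from $M_A$ and using allocation $A$ produces a record with distribution $P$. Then $P$ is explained at $\Gamma$.
\end{lemma}

\begin{proof}
Draw the units from $(M_0+M_1)/2$ and set $\pi=dM_1/d(M_0+M_1)$. This obeys $\M_\Gamma$, and the units have distribution $M_A$ given $A$.
\end{proof}

The next lemma is a classical property of the countermonotone coupling \citep{css}.

\begin{lemma}\label{lem:couple}
Any two integrable distributions of $U$ and $V$ have a coupling under which
$\E(U-V)^-=\min_t\E\{(t-U)^++(V-t)^+\}$.
\end{lemma}

\begin{proof}
The inequality $(u-v)^-\le(t-u)^++(v-t)^+$ always holds, with equality if $t$ lies between $u$ and $v$. Using quantile functions, take $U$ nondecreasing and $V$ nonincreasing in one uniform variable. Any two of the closed intervals with endpoints $U$ and $V$ then intersect. Hence all of them contain a common point $t$.
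\end{proof}

\subsection*{A.2 Proof of Theorem \ref{thm:valid}}

Let $J$ be the pilot sample and $\bar\theta=I^{-1}\sum_i\theta_i$. Under $H_0$,
\[
\sum_{i\notin J}\theta_i\le\sum_{i\notin J}\theta_i-n\bar\theta=-\sum_{i\in J}(\theta_i-\bar\theta)=:\zeta .
\]
Since $|\theta_i|\le2L_i$, the variance formula for simple random sampling and Condition~\ref{cond} give
\[
\E\zeta^2\le mI^{-1}\sum_i\theta_i^2\le4m\Big(I^{-1}\sum_iL_i^4\Big)^{1/2}=o(I).
\]
Condition on $J$ and on the choice of $\hat\psi$. The variables $X_i=\hat\psi(O_i)$, $i\notin J$, are independent and bounded by a fixed multiple of $L_i$. Their means $\mu_i$ satisfy $n\bar\mu=\sum_{i\notin J}\mu_i\le C\zeta^+$. There is therefore a sequence $\eta_I\to0$ such that $\sqrt n\,\bar\mu\le\eta_I$ with probability tending to one. It suffices to bound the conditional rejection probability along an arbitrary sequence of pilot outcomes with this property.

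Put $e_i=X_i-\mu_i$ and $\sigma^2=n^{-1}\sum\operatorname{var}(X_i)$, with all sums over $i\notin J$. Then
\[
\hat\sigma^2\ge n^{-1}\sum e_i^2-\bar e^2+2n^{-1}\sum(\mu_i-\bar\mu)e_i=\sigma^2+o_p(1).
\]
Indeed, the first and third terms have means $\sigma^2$ and $0$. Their variances, and $\E\bar e^2$, are all $O(n^{-2}\sum L_i^4)$; for the third term use the Cauchy--Schwarz inequality and $n\bar\mu^4\le\sum\mu_i^4$.

Every subsequence has a further subsequence on which $\sigma$ tends to zero or stays away from zero. In the first case $\sqrt n\,\bar e\to0$ in probability, while the critical value is at least $z_{1-\alpha}\delta$. The rejection probability then tends to zero. In the second case $\sum\E e_i^4/(n\sigma^2)^2\to0$, so $\sqrt n\,\bar e/\sigma$ is asymptotically standard normal by Lyapunov's theorem. Also $\hat\sigma/\sigma\ge1-o_p(1)$ and $\eta_I/\sigma\to0$. The limit superior of the rejection probability is then at most $\alpha$. \qed

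For Remark~\ref{rem:dom}, the conditional variance of $\bar X$ is $O(I^{-2}\sum L_i^2)=o(I^{-1/2})$. Chebyshev's inequality gives $\Pr(\bar X\ge I^{-1/4})\to0$ under $H_0$.

\subsection*{A.3 Proof of Proposition \ref{prop:scores}}

For a given unit, let $p^a$ and $p^b=1-p^a$ be the probabilities that its pair receives $a$ and $b$. Since $\phi(w)=\min\{cw:1/\Gamma\le c\le\Gamma\}$, we have
\[
p^a\phi(w)\le p^bw,\qquad p^b\phi(w)\le p^aw .
\]
In (a)--(c), Lemma~\ref{lem:cancel} writes $2\E\psi$ as a sum over units, to which noncompliers contribute zero. We show that a unit contributes at most $\ind\{k\in S\}(u_k-v_k)$, which gives $\E\psi\le2\theta$.

In (a), an always-complier contributes $\{p^bf+p^a\phi(-f)\}[k]\le0$. A switcher contributes
\[
p^bf[k]\le\{p^bx_s+p^ax_t\}[k]=u_k-v_k .
\]
In (b), a switcher contributes $p^bf[k]\le0$. An always-complier contributes
\[
\{p^bf+p^ax_0+p^a\phi(x_t-f)\}[k]\le\{p^ax_0+p^bx_t\}[k]=u_k-v_k .
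\]
In (c), a switcher contributes $-p^bx_t^-[k]\le0$. An always-complier contributes $\{p^ax_0-p^bx_t^-\}[k]\le u_k-v_k$, because $-x_t^-\le x_t$.

For (d), let $m_A=\E(\hat\tau\mid A)$. Lemma~\ref{lem:cancel} gives $m_0+m_1=2\theta$ and $\E(\Delta_gq\mid A)\ge0$. By the triangle inequality, $\E(B_q\mid A)\ge|m_A|$. As in \citet{fog20}, we have $p(w-\gamma|w|)\le(1-\gamma^2)w/2$ whenever $|2p-1|\le\gamma$, as is seen by considering each sign of $w$. Summing over $A$ gives $\E(\hat\tau-\gamma B_q)\le(1-\gamma^2)\theta$. \qed

\subsection*{A.4 Proof of Theorem \ref{thm:opt}}

Validity follows from Theorem~\ref{thm:valid}, and (b) is Lemma~\ref{lem:imp}. To prove (a), let $\ell$ denote a stratum, including its $\pi$. Write $K_\ell$ for the distribution of its record and $\Lambda K=\int K_\ell\,d\Lambda$. Define the convex set
\[
\mathcal N=\{\Lambda K:\ \Lambda\text{ is finitely supported and }\Lambda(\theta)\le0\}.
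\]
We use two facts about the Wasserstein distance $W_1$ \citep[Chapter 6]{villani}. Convergence in $W_1$ is equivalent to weak convergence together with uniform integrability of the norm. Finitely supported distributions are $W_1$-dense among those with a finite first moment.

\paragraph{Step 1: A limit point of $\mathcal N$ is explained.}
Suppose that $\Lambda_jK\to P$ in $W_1$, with $\Lambda_j(\theta)\le0$. Set the $u$ of each ANT unit and the $v$ of each AAT unit to fixed values, which changes neither $K_\ell$ nor $\theta$. Every other potential outcome $y$ appears in the record with probability at least $1/\{2(1+\Gamma)\}$. Hence, for every $\Lambda$ and every nondecreasing $\varphi\ge0$, the mean of $\varphi(|y|)$ over the strata in which $y$ can appear satisfies
\begin{equation}\label{eq:proper}
\int\ind\{y\text{ can appear}\}\,\varphi(|y|)\,d\Lambda\le2(1+\Gamma)\int\varphi(\|o\|)\,d(\Lambda K).
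\end{equation}
All potential outcomes are thus uniformly integrable under $(\Lambda_j)$. There are finitely many types, $\pi$ lies in a compact interval, and $\mathcal R$ is closed. A subsequence therefore converges weakly to a distribution $\Lambda$ of strata, and $\Lambda(\theta)\le0$. For bounded continuous $f$, the map $\ell\mapsto K_\ell(f)$ is bounded and continuous, so $\Lambda K=P$. By \eqref{eq:proper}, $\Lambda$ has finite second moments. It therefore explains $P$.

\paragraph{Step 2: An unexplained $P$ is separated by a score.}
Consider the finite signed measures on records that have a finite first moment. Give them the norm $\sup_f|\mu(f)|$, taken over $1$-Lipschitz $f$ with $|f(o)|\le1+\|o\|$. On differences of probability measures this norm is $W_1$. By Step 1 and the Hahn--Banach theorem, there are a continuous linear functional $T$ and a number $c_0$ with $T(P)>c_0\ge\sup_{\mathcal N}T$.

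The function $\psi(o)=T(\delta_o)-c_0$ is Lipschitz. The identity $\mu(\psi)=T(\mu)-c_0$ holds for finitely supported probability measures, and by density it holds for $P$. Thus $P(\psi)>0$, while $\mu(\psi)\le0$ on $\mathcal N$.

In particular, $K_\ell(\psi)\le0$ if $\theta(\ell)\le0$. By the choice of $\tau_0$, some stratum has $\theta<0$, so
\[
c=\inf\{K_{\ell'}(\psi)/\theta(\ell'):\theta(\ell')<0\}\in[0,\infty).
\]
If $\theta(\ell)>0>\theta(\ell')$, mix $\ell$ and $\ell'$ so that $\theta$ has mean zero. This gives $K_\ell(\psi)/\theta(\ell)\le K_{\ell'}(\psi)/\theta(\ell')$. It follows that $K_\ell(\psi)\le c\,\theta(\ell)$ for every $\ell$. A small positive multiple of $\psi$ lies in $\Psi_\Gamma$, and hence $D^*=\sup_{\Psi_\Gamma}P(\psi)>0$.

\paragraph{Step 3: Consistency.}
The class $\Psi_\Gamma$ is separable under locally uniform convergence, so $\hat\psi$ can be chosen measurably. Let $P_m$ and $P_n$ be the empirical distributions of the pilot and the remaining records. Both converge to $P$ in $W_1$ in probability, and
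\[
\bar X\ge D^*-2W_1(P_m,P)-1/m-W_1(P_n,P)=D^*-o_p(1).
\]
The growth bound gives $\hat\sigma=O_p(1)$, which proves (a). The last assertion follows because an explanation at $\Gamma$ is also an explanation at every larger value. \qed

\subsection*{A.5 Proof of Theorem \ref{thm:weak}}

For (a), let $\mathcal A=\{\Gamma\,d\nu_a/d\nu_b>1\}$. For switchers take $f=\beta_{s,t}^+\ind_{\mathcal A^c}-\beta_{s,t}^-$. For always-compliers take $f=-x_t^-\ind_{\mathcal A}$. Since $P(\Delta_gf)=\nu_g(f)$, the mean of the resulting score is the expression inside the supremum defining $\Phi_S$. This is positive for suitable $s,t$.

For (c), $\E\hat\tau=O(\epsilon)$, while $\E|\hat\tau|$ tends to its value under $N^{\otimes4}$. That value is positive, since $\hat\tau$ is then a sum of independent terms, one of which is not constant.

We prove (b) in three steps.

\paragraph{Step 1: $\Phi_S$ is the value of a minimization problem.}
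Call a measure on states \emph{balanced} if it gives equal mass to $d=0$ and $d=1$. Both $\nu_a$ and $\nu_b$ are balanced. Consider pairs of measures $(\mu,\sigma)$ with
\begin{equation}\label{eq:box}
\nu_a/\Gamma\le\mu\le\Gamma\nu_a\wedge\nu_b,\qquad
(\nu_b-\mu)/\Gamma\le\sigma\le\Gamma(\nu_b-\mu).
\end{equation}
The measure $\mu$ will describe always-compliers who receive $b$, and $\sigma$ will describe switchers who receive $a$. We claim that, over balanced pairs satisfying \eqref{eq:box},
\begin{equation}\label{eq:primal}
\min\,(\nu_b-\mu+\sigma)(x_0)=\Phi_\SW(\Gamma),\qquad
\min\,(\nu_a+\mu)(x_0)=\Phi_\ACO(\Gamma).
\end{equation}
The pair $(\nu_a,\nu_b-\nu_a)$ is feasible. The densities with respect to $\nu_b$ of the pairs in \eqref{eq:box} form a convex, weak-$*$ compact subset of $L^\infty(\nu_b)^2$. The supremum over $s,t$ of
\[
(\nu_b-\mu)(x_s)+\sigma(x_t)
\]
equals the first objective if $\mu$ and $\sigma$ are balanced, and is infinite otherwise. This expression is continuous and affine in each of $(\mu,\sigma)$ and $(s,t)$, and the first ranges over a compact convex set. The minimax theorem \citep{sion} therefore lets us minimize first, without the balance constraints.

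Pointwise minimization over $\sigma$ gives $(\nu_b-\mu)(\beta_{s,t})$. The measure $\nu_b-\mu$ ranges between $(\nu_b-\Gamma\nu_a)^+$ and $\nu_b-\nu_a/\Gamma$. Pointwise minimization over $\mu$ now gives the expression defining $\Phi_\SW$. The same argument applied to $\nu_a(x_0)+\mu(x_t)$ gives $\Phi_\ACO$; in that case take $\sigma=\nu_b-\mu$.

\paragraph{Step 2: From states to units.}
Let $m_a,m_b$ be balanced, with $m_a/\Gamma\le m_b\le\Gamma m_a$. The measures
\[
m'=\frac{m_b-m_a/\Gamma}{\Gamma-1/\Gamma},\qquad m''=\frac{\Gamma m_a-m_b}{\Gamma-1/\Gamma}
\]
are nonnegative and balanced. They satisfy $m_a=m'+m''$ and $m_b=\Gamma m'+m''/\Gamma$. Couple the $d=1$ and $d=0$ parts of $m'$ in any way to obtain a measure on $(u,v)$, and do the same for $m''$. The same two linear combinations then give measures on $(u,v)$ that are within a factor $\Gamma$ of each other, with marginals described by $m_a$ and $m_b$.

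Take a minimizer in \eqref{eq:primal}. Apply this construction to $(m_a,m_b)=(\nu_a,\mu)$ and label the units always-compliers. Apply it to $(\sigma,\nu_b-\mu)$ and label the units switchers who are untreated under $a$. Adding the two parts gives finite square-integrable measures $Q_a,Q_b$ on units with
\[
Q_a/\Gamma\le Q_b\le\Gamma Q_a,\qquad (Q_a+Q_b)\big(\ind_S(u-v)\big)=\Phi_S(\Gamma).
\]
At each of the levels $1_b$ and $0_b$, the measure $Q_b$ induces the same state distribution as $Q$.

Let $h$ be the density of $\sigma_0-\sigma|_{d=0}$ with respect to $N_0$. Regard $h$ as a function of an ANT or AAT unit, and set it to zero for other units. It is bounded by \eqref{eq:overlap} and \eqref{eq:box}. At each of the levels $1_a$ and $0_a$, the signed measure $Q_a+hN$ induces the same state distribution as $Q$.

\paragraph{Step 3: From units to strata.}
Expand $\{\epsilon Q+(1-\epsilon)N\}^{\otimes4}$ and consider the four terms with exactly one factor $Q$. Given $A$, replace that factor by $Q_b$ if the unit's pair receives $b$, and by $Q_a+hN$ if it receives $a$. Leave the other terms unchanged, and call the result $M_A$. Each unit is observed at only one level. By Step 2, $M_A$ therefore generates records with distribution $P$, and in particular has total mass one.

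Collecting the terms that contain $hN$, we find that the part of $M_A$ with no compliers is
\[
(1-\epsilon)^4\Big\{1+\frac{\epsilon}{1-\epsilon}\sum_{k\text{ in the $a$-pair}}h(k)\Big\}N^{\otimes4}.
\]
For small $\epsilon$ this is nonnegative, and its versions for $A=0$ and $A=1$ are within a factor $\Gamma$. The same is true of the parts with one complier, by Step 2. The parts with two or more compliers do not depend on $A$. Finally,
\[
(M_0+M_1)(\theta)=\epsilon(1-\epsilon)^3\,\Phi_S(\Gamma)+O(\epsilon^2)<0
\]
for small $\epsilon$. Lemmas~\ref{lem:build} and~\ref{lem:imp} complete the proof. \qed

\subsection*{A.6 Proof of Theorem \ref{thm:bench}}

\paragraph{Part (a).}
In the benchmark model $\nu_a=\rho\nu_b$. At a minimizing $t$ we have $\nu_g(x_t^\pm)=\iota_g\xi_\pm$. The mean of \eqref{eq:new} is then
\[
(1-\gamma)\,\iota_b\xi_-\{G+\rho-\Gamma(1+\rho G)\},
\]
which is positive exactly when $\Gamma<\Gamma_\SW(\rho)$. Using $\nu_a(x_t^+)=\nu_a(x_0)+\nu_a(x_t^-)$, we also obtain
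\[
\Phi_\ACO(\Gamma)=\iota_a\xi_-\{(1+1/\Gamma)G-1-\min(\Gamma,1/\rho)\}.
\]
This is strictly decreasing in $\Gamma$. It is positive for $\Gamma<\Gamma_\ACO(\rho)$ and negative for $\Gamma>\Gamma_\ACO(\rho)$. Overlap holds in the benchmark model, so Theorem~\ref{thm:weak} gives both claims for always-compliers. The limit for switchers follows from (b), since $\rho'\to\rho$.

\paragraph{Setup for (b) and (c).}
Draw $(u_k,v_k)$, $k=1,\dots,4$, independently from the coupling in Lemma~\ref{lem:couple}. Then $\E(U-V)^\pm=\xi_\pm$. Given these values, we specify the distribution of the four types under $M_A$. Only ANT units, always-compliers, and switchers untreated under $a$ are used.

An unencouraged unit shows $(0,v)$ whatever its type. The record thus has distribution $P$ provided that the following holds, conditionally on the outcomes:
\begin{quote}
($*$) For each $k$ in the $b$-pair and $k'$ in the $a$-pair, the events that $k$ is a $b$-complier and that $k'$ is an always-complier are independent, with probabilities $\iota_b$ and $\iota_a$.
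\end{quote}
We also use an elementary fact. If $R\ge2\eta(\Gamma+1+1/\Gamma)$ with $\eta>0$, then any two numbers in $[R-2\eta\Gamma,\,R-2\eta/\Gamma]$ are positive and within a factor $\Gamma$. This follows from
\begin{equation}\label{eq:fact}
\Gamma(R-2\eta\Gamma)-(R-2\eta/\Gamma)=(\Gamma-1)\{R-2\eta(\Gamma+1+1/\Gamma)\}.
\end{equation}

\paragraph{Part (b).}
Put $\iota_a'=\iota_a(1-\iota_b)$, $\iota_b'=\iota_b(1-\iota_a)$ and $\Gamma=\Gamma_\SW(\rho')$. Then $1<\Gamma\le G$ and $\Gamma\iota_a'\le\iota_b'$. Let $\Gamma_k=\Gamma$ if $u_k>v_k$, and $\Gamma_k=1/\Gamma$ otherwise. Assign the following probabilities, where all units not mentioned are ANT.
\begin{center}
\begin{tabular}{lcc}
\toprule
Types&Pair of $k$ receives $b$&Pair of $k$ receives $a$\\
\midrule
All four units are ACO&$\iota_a\iota_b$&$\iota_a\iota_b$\\
Unit $k$ is ACO&$\Gamma_k\iota_a'$&$\iota_a'$\\
Unit $k$ is SW&$\iota_b'-\Gamma_k\iota_a'$&$(\iota_b'-\Gamma_k\iota_a')/\Gamma_k$\\
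\bottomrule
\end{tabular}
\end{center}
The remaining probability,
\[
1-\iota_a\iota_b-2\iota_b'-\iota_b'\sum_{k\text{ in the $a$-pair}}\Gamma_k^{-1},
\]
goes to four ANT units. Property ($*$) holds because $\iota_a\iota_b+\iota_g'=\iota_g$. The two entries in each row are within a factor $\Gamma$. So are the two remaining probabilities, by \eqref{eq:fact} with $\eta=\iota_b'$, because $\iota_b\le\bar\iota$ and $\Gamma\le G$ imply
\[
2\iota_b'(1+\Gamma)^2/\Gamma\le1-\iota_a\le1-\iota_a\iota_b .
\]
Finally,
\[
(M_0+M_1)(\theta)=(1+1/\Gamma)\{(\iota_b'-\Gamma\iota_a')\xi_+-(\Gamma\iota_b'-\iota_a')\xi_-\}=0 .
\]
Lemma~\ref{lem:build} gives the upper bound. The lower bound follows from the first claim of (a).

\paragraph{Part (c).}
Take $\Gamma=G$. Now let $\Gamma_k=1/\Gamma$ if $u_k>v_k$, and $\Gamma_k=\Gamma$ otherwise. First select at most one always-complier. Unit $k$ is selected with probability $\iota_a$ if its pair receives $a$, and with probability $\Gamma_k\iota_a$ if its pair receives $b$. No unit is selected with probability
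\[
1-2\iota_a-\iota_a\sum_{k\text{ in the $b$-pair}}\Gamma_k .
\]
By \eqref{eq:fact} with $\eta=\iota_a\le\bar\iota$, all these probabilities are positive and change by at most a factor $\Gamma$ with $A$.

Next make each unselected unit $k$ a switcher or an ANT unit, independently. It is a switcher with probability $\iota_b$ if an always-complier was selected in the other pair, and otherwise with probability
\[
e_k=\frac{\iota_b(1-2\iota_a)-\Gamma_k\iota_a}{1-2\iota_a-\Gamma_k\iota_a}.
\]
The hypotheses give $e_k\in[0,1]$. This second stage does not depend on $A$, so $M_0$ and $M_1$ are within a factor $\Gamma$.

A unit $k$ in the $b$-pair is a $b$-complier with probability
\[
2\iota_a\iota_b+\Gamma_k\iota_a+e_k(1-2\iota_a-\Gamma_k\iota_a)=\iota_b .
\]
It has the same probability given that a specified unit in the $a$-pair is the always-complier. Hence ($*$) holds. Also
\[
(M_0+M_1)(\theta)=\iota_a\{(1+1/\Gamma)\xi_+-(1+\Gamma)\xi_-\}=0 .
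\]
Lemma~\ref{lem:build} gives $\Gamma^*_\ACO\le G$, and part (a) gives the reverse inequality. \qed

\subsection*{A.7 Proof of Theorem \ref{thm:inf}}

The mean of score (c) is $\nu_a(x_0)-\nu_b(x_t^-)$, which proves sufficiency. For necessity, set $\pi=1$, so that the first pair always receives $a$. Draw that pair from the true distribution. Draw the second pair from the true distribution with two changes. Give the $b$-compliers the coupling of Lemma~\ref{lem:couple}, keeping the marginal distributions of their $u$ and $v$. Then label a $b$-complier an always-complier if $u<v$, and a switcher otherwise. Neither change affects the distribution of the record, and
\[
2\Lambda(\theta)=\nu_a(x_0)-\min_t\nu_b(x_t^-).
\]
If this is at most zero, Lemma~\ref{lem:imp} applies. In the benchmark model it equals $\iota_a(\xi_+-\xi_-)-\iota_b\xi_-$, which is positive exactly when $G>1+1/\rho$. \qed

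\subsection*{A.8 Proof of Proposition \ref{prop:strict}}

Take $r>0$. Let $z$ range over the two or four IV levels that enter $\hat\tau$, and let $g$ range over the corresponding IVs. Put $q_z=q(D_z,Y_z)$, so that $\Delta_gq=q_{0_g}-q_{1_g}$. Let $\hat\tau^q$ be the contrast computed from the trimmed responses $Y_z-q_z$. Then $B_q=|\hat\tau^q|+\sum_g\Delta_gq$.

Let $F_z$ be the event that $|Y_{z'}|>r/3$ for some $z'\ne z$. We claim that
\[
|\hat\tau|-|\hat\tau^q|\ge\sum_zq_z(1-2\ind_{F_z}).
\]
Suppose that $q_z>0$ and $F_z$ fails for some $z$. Then no other response is trimmed, and the other responses contribute at most $r$ in absolute value to the contrast. Both sides equal $q_z$. In every other case the right side is $-\sum_zq_z$, and the triangle inequality proves the claim.

The states are independent, so $q_z$ is independent of $F_z$. Moreover, $\Pr(F_z)\to0$ as $r\to\infty$, and $\E q_z\le\E(V-r)^+$. Therefore
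\[
\E|\hat\tau|-\E B_q\ge2\E q_{1_a}-o(1)\,\E(V-r)^+ .
\]
By hypothesis the right side is positive for some $r$. Section A.3 shows that $\E B_q\ge\E\hat\tau>0$. The threshold for consistency on the $\gamma$ scale thus rises strictly, from $\E\hat\tau/\E|\hat\tau|$ to $\E\hat\tau/\E B_q\le1$. \qed

\end{document}
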